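\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
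\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Index theory on cusps of arbitrary shape]{Fredholm Criteria and Index Theory on Manifolds with Cusps of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochs and Wang proved an equivariant index theorem for Dirac operators on complete manifolds whose ends are cylinders rescaled by a factor $e^{2\varphi(x)}$. They bound $\varphi$ and $\varphi'$, assume that the Dirac operator on the cross-section is invertible, and express the contribution of the ends as a spectral integral. We remove these hypotheses, determine exactly when the operator is Fredholm, and show that the integral is always the delocalised $\eta$-invariant. We then let $\varphi$ depend on all variables. On surfaces, and under a mild growth condition in higher dimensions, the Fredholm property is equivalent to invertibility on the cross-section together with a geometric Carleson condition on $e^\varphi$, and the index formula persists. Without the growth condition both statements fail: every even integer is the Fredholm index of the Dirac operator of a complete metric $e^{2\varphi}|dz|^2$ on $\R^4$.
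\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Dirac operators on manifolds with ends}

On a complete noncompact manifold, a Dirac operator need not be Fredholm. When it is, its index usually contains a term that comes from infinity. For a cylindrical end with cross-section $N$, both matters were settled by Atiyah, Patodi and Singer \cite{APS}, and equivariantly by Donnelly \cite{Do}. The operator is Fredholm precisely if the induced operator $D_N$ on $N$ is invertible, and the term from infinity is an $\eta$-invariant. This paper is about what remains of this picture after an arbitrary complete conformal change of the metric.

\subsection*{Shapes of cusps}

Let $M$ be the union of a compact part $Z$ and an end $N\times[a,\infty)$ with a complete metric
\[
e^{2\varphi}(B_N+dx^2).
\]
Let a compact Lie group $G$ act on all data, and let $g\in G$. Hochs and Wang \cite{HW} call such an end a $\varphi$-cusp if $\varphi$ is a function of $x$. Their main result, \cite[Theorem 2.16]{HW}, has three hypotheses:
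\begin{enumerate}
\item $|D_N|\ge b$ for some $b>0$;
\item $\varphi$ is bounded above;
\item $\limsup_{x\to\infty}|\varphi'(x)|<b$.
\end{enumerate}
It asserts that the Dirac operator $D$ is Fredholm, and writes its equivariant index as an Atiyah--Segal--Singer integral plus a \emph{cusp contribution}. The latter is an integral built from the eigenfunctions of a family of Sturm--Liouville operators. They evaluate it for $\varphi=0$, and show that it is zero if the spectrum of $D_N^+$ is symmetric. They ask for which $\varphi$ it vanishes, and whether it splits into a local term and a simpler spectral one \cite[Section 2.5]{HW}.

\subsection*{Results}

Our first result, Theorem \ref{thm radial}, covers every complete $\varphi$-cusp and every $D_N$. The operator $D$ is Fredholm if and only if
\begin{equation}\label{eq crit}
D_N\text{ is invertible}\qquad\text{and}\qquad \sup_{x\ge a}\int_x^{x+1}e^{\varphi(x')}\,dx'<\infty,
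\end{equation}
and in that case
\begin{equation}\label{eq index}
\ind_G(D)(g)=\int_{Z^g}\AS_g(D)-\frac12\eta_g(D_N^+).
\end{equation}
If \eqref{eq crit} fails, the $L^2$-kernel of $D$ is still finite-dimensional, and we compute the $L^2$-index. In all cases, the integral of Hochs and Wang converges to $\eta_g(D_N^+)$. So it has no local part, and its vanishing does not depend on $\varphi$.

As \eqref{eq index} is conformally invariant, one expects it to hold whenever $D$ is Fredholm, also if $\varphi$ varies along $N$. Theorem \ref{thm general} confirms this for all $\varphi$ if $\dim M=2$, and for all \emph{tame} $\varphi$ in higher dimensions. The tame functions include all those that depend only on $x$, are bounded above, or give finite volume. The theorem again contains a necessary and sufficient Fredholm criterion. The integral in \eqref{eq crit} is replaced by a condition that measures how closely $e^\varphi$ concentrates along hyperplanes, at all small scales.

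For unrestricted $\varphi$, the expectation is false. Theorem \ref{thm wild} gives, for every even integer, a complete metric $e^{2\varphi}|dz|^2$ on $\R^4$ whose Dirac operator is Fredholm with that index. For these metrics, the right-hand side of \eqref{eq index} is zero. The mechanism is that a finely corrugated hypersurface in $\R^4$ without mirror symmetry can make the boundary values of harmonic spinors of one chirality smaller, at the expense of the other.

The results are stated in Section \ref{sec results}. Section \ref{sec proofs} contains the proofs of the Fredholm criteria and index formulas. The cusp contribution is evaluated in Section \ref{sec cusp}, and the metrics on $\R^4$ are constructed in Section \ref{sec wild}. That construction rests on a computation in Appendix \ref{app}.

\section{Preliminaries and results}\label{sec results}

Throughout, $M$ is a connected, oriented, noncompact manifold of even dimension $p$. A compact Lie group $G$ acts on $M$ and preserves all the structure below, and $g\in G$ is fixed. We write $\lesssim$ and $\approx$ for inequality and comparability up to constant factors.

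\subsection{Cusps and their Dirac operators}

Suppose that $M=Z\cup_NC$, where $Z$ is compact with boundary $N$, and $C=N\times[a,\infty)$. Let $B_0$ be a metric on $M$ equal to $B_N+dx^2$ on $C$. Let $S=S^+\oplus S^-$ be a graded Clifford module with a Clifford connection, both of product form on $C$. Its Dirac operator $D_0$ satisfies
\begin{equation}\label{eq D0}
D_0|_C=\sigma\Bigl(-\frac{\partial}{\partial x}+D_N\Bigr).
\end{equation}
Here $D_N=D_N^+\oplus D_N^-$ is a Dirac operator on $N$, and $\sigma$ is an odd unitary with $\sigma^2=-1$ and $\sigma D_N=-D_N\sigma$. We do not assume that $D_N$ is invertible. Its smallest positive eigenvalue is denoted by $b$.

Let $\varphi\in C^\infty(M)$ be $G$-invariant. The Dirac operator of the metric $B_\varphi=e^{2\varphi}B_0$ is
\[
D=e^{-\frac{p+1}2\varphi}D_0\,e^{\frac{p-1}2\varphi},
\]
see \cite[Proposition A.1]{HW}. \emph{We always assume that $B_\varphi$ is complete.} If the $L^2$-kernel of $D$ is finite-dimensional, we put
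\[
\ind_G(D)(g)=\tr(g|_{\ker D^+})-\tr(g|_{\ker D^-}).
\]
The Atiyah--Segal--Singer integrand \cite[Theorem 6.16]{BGV} is denoted by $\AS_g(D)$.

\begin{Definition}
The function $\varphi$ is \emph{radial} if $\varphi|_C$ depends only on $x$. It is \emph{tame} if there is a smooth $\psi\le\varphi$ such that $B_\psi$ is complete and $\int_Ce^{\psi-2bx}\,dn\,dx<\infty$.
\end{Definition}

The radial case is the setting of \cite{HW}. If $\varphi$ is bounded above or $B_\varphi$ has finite volume, then $\varphi$ is tame, with $\psi=\varphi$. Radial functions are tame too. Indeed, take a partition of unity $(\zeta_j)$ subordinate to the intervals $(j-1,j+1)$, put $c_j=\int_a^\infty\zeta_je^\varphi\,dx$, and let $e^\psi=e^\varphi\sum_j\zeta_j/(1+c_j)$ on $C$. Then $e^\psi$ has bounded integrals over unit intervals, and $\int_a^\infty e^\psi\,dx=\sum_jc_j/(1+c_j)=\infty$.

\subsection{Spectral data}

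Write $m_\lambda=\tr(g|_{\ker(D_N^+-\lambda)})$. The delocalised $\eta$-invariant is given by the convergent integral \cite{Do,Zh}
\begin{equation}\label{eq eta}
\eta_g(D_N^+)=\frac1{\sqrt\pi}\int_0^\infty\sum_\lambda m_\lambda\lambda e^{-s\lambda^2}\frac{ds}{\sqrt s}.
\end{equation}
A section $u$ with $D_0u=0$ for large $x$ has an expansion there of the form
\begin{equation}\label{eq modes}
u=\sum_\lambda e^{\lambda x}u_\lambda,\qquad u_\lambda\in\ker(D_N-\lambda).
\end{equation}

For the rest of this subsection, let $\varphi$ be radial. Call $\lambda\in\R$ \emph{small} if $\int_a^\infty e^{\varphi-2|\lambda|x}dx=\infty$, and \emph{large} otherwise. The small numbers form a symmetric interval, which contains $0$ by completeness. Suppose that $D_N$ has a large eigenvalue, so that only finitely many eigenvalues are small. An \emph{extended solution} is a solution of $D_0u=0$ on $M$ with $u_\lambda=0$ for all large $\lambda>0$. Its \emph{limiting value} is $\sum_{\lambda\text{ small}}u_\lambda$. Let $L^\pm$ be the space of limiting values of extended solutions in $S^\pm$.

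Next, put $\xi(x)=\int_a^xe^{\varphi}$ and $h=e^{-\varphi\circ\xi^{-1}}$. For $\lambda>0$, let $d_\lambda=\frac d{dy}+\lambda h$ on $[0,\infty)$. Let $\theta^\lambda_\nu$ solve $d_\lambda^*d_\lambda\theta=\nu\theta$ with $\theta(0)=0$ and $\theta'(0)=1$, and let $d\rho^\lambda$ be the corresponding Dirichlet spectral measure. For $a'>a$, the \emph{cusp contribution} is the improper integral
\begin{equation}\label{eq cusp}
\tilde\eta^\varphi_g(D_N^+,a')=2\int_0^\infty\sum_{\lambda\ne0}\sgn(\lambda)m_\lambda\int_\R e^{-s\nu}\bigl(\theta_\nu^{|\lambda|}\,d_{|\lambda|}\theta_\nu^{|\lambda|}\bigr)(\xi(a'))\,d\rho^{|\lambda|}(\nu)\,ds.
\end{equation}

\begin{Remark}
We depart from \cite{HW} in two normalisations. First, the sign of $\partial/\partial x$ in \eqref{eq D0} is that of \cite{APS}, where the normal coordinate points into $Z$. With the opposite sign, which is printed in \cite{HW}, one has to replace $D_N$ by $-D_N$ in the index formulas. Secondly, the quantity in \cite[Definition 2.14]{HW} is $e^{-p\varphi(a')}$ times \eqref{eq cusp}. In that paper $B_N$ is the metric induced on $\partial Z$, so this factor tends to $1$ as $a'\downarrow a$. Theorem \ref{thm radial} shows that for fixed $a'$, the factor has to be left out of the index formula.
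\end{Remark}

\subsection{Riesz transforms}

For a kernel $k$ and a measure $\mu$, let $\|k\|_\mu$ be the norm of the operator $f\mapsto\int k(\cdot,z')f(z')\,d\mu(z')$ on $L^2(\mu)$. A function of one variable is regarded as a convolution kernel. Let $\cR(z)=z/|z|^p$.

Let $\mu$ be a measure on $\R^p$ with a bounded, compactly supported density. Put
\[
\Theta(z,r)=\frac{\mu(B(z,r))}{r^{p-1}},\qquad
\beta(z,r)^2=\inf_P\frac1{r^{p-1}}\int_{B(z,r)}\frac{\dist(z',P)^2}{r^2}\,d\mu(z'),
\]
where $P$ runs over the affine hyperplanes. Let $[\mu]$ be the least $c$ such that $\Theta\le c$ and
\[
\int_{B(z_0,r_0)}\int_0^{r_0}\beta(z,r)^2\,\Theta(z,r)\,\frac{dr}r\,d\mu(z)\le c^2\mu(B(z_0,r_0))\qquad\text{for all }z_0,r_0.
\]

\begin{Theorem}[D\k{a}browski--Tolsa, Girela-Sarri\'on]\label{thm DT}
With constants depending only on $p$:
\begin{itemize}
\item[(a)] $[\mu]\approx\|\cR\|_\mu$;
\item[(b)] $\|k\|_\mu\lesssim\|k\|_{C^2(S^{p-1})}[\mu]$ if $k$ is odd and homogeneous of degree $1-p$.
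\end{itemize}
\end{Theorem}

See \cite[Theorem 1.2 and Corollary 1.4]{DT} and \cite{Gi}. These references use the supremum of the norms of the truncated operators, which dominates the norm used here. Conversely, that supremum for $\cR$ is $\lesssim\|\cR\|_\mu+\sup\Theta$, by the Cotlar inequality of \cite{NTV}. And $\Theta\le2^{p-1}\|\cR\|_\mu$, because for $U=B(z_0,r)$,
\[
(2r)^{2-p}\mu(U)^2\le\int_U\!\int_U\frac{d\mu\,d\mu}{|z-z'|^{p-2}}=2\int_U\!\int_U(z-z_0)\cdot\cR(z-z')\,d\mu\,d\mu\le2r\|\cR\|_\mu\,\mu(U).
\]

For $o\in N\times\R$ and $\delta$ less than the injectivity radius of $N$, restrict the measure $1_Ce^\varphi\,dn\,dx$ to the ball $B(o,\delta)$ of the product metric. Let $\mu_{o,\delta}$ be the result, viewed as a measure on $\R^p$ via normal coordinates.

\begin{Definition}
The function $\varphi$ satisfies the \emph{Carleson condition} if $\sup_o[\mu_{o,\delta}]<\infty$ for some $\delta>0$.
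\end{Definition}

By Theorem \ref{thm DT}(a), the condition then holds for all smaller $\delta$. It bounds the integrals of $e^\varphi$ over the sets $N\times[x,x+1]$, so it implies that $\varphi$ is tame.

\subsection{Index theorems for arbitrary cusps}

\begin{Theorem}[radial cusps]\label{thm radial}
Suppose that $\varphi$ is radial.
\begin{itemize}
\item[(a)] The operator $D$ is Fredholm if and only if \eqref{eq crit} holds. Its index is then given by \eqref{eq index}.
\item[(b)] The $L^2$-kernel of $D$ is always finite-dimensional. It is zero if all eigenvalues of $D_N$ are small. Otherwise,
\[
\ind_G(D)(g)=\int_{Z^g}\AS_g(D)-\frac12\Bigl(\eta_g(D_N^+)-\sum_{\lambda\ \mathrm{small}}\sgn(\lambda)m_\lambda\Bigr)-\frac{\tr(g|_{L^+})-\tr(g|_{L^-})}2.
\]
\item[(c)] For all $a'>a$, the integral \eqref{eq cusp} converges, and $\tilde\eta^\varphi_g(D_N^+,a')=\eta_g(D_N^+)$.
\end{itemize}
\end{Theorem}

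By Lemma \ref{lem AS}, the integrals over $Z^g$ may also be taken over $M^g$.

\begin{Example}
If $D_N$ is invertible, then \eqref{eq crit} holds for $\varphi(x)=\sin(x^2)$, whose derivative is unbounded. It also allows $\varphi$ to have arbitrarily high, narrow peaks. For $\varphi(x)=\log x$ and for the conical end $\varphi(x)=x$, the operator is not Fredholm. Then (b) applies, and the sets of small numbers are $\{0\}$ and $[-\frac12,\frac12]$, respectively.
\end{Example}

\begin{Theorem}[general conformal factors]\label{thm general}
Suppose that $p=2$ or that $\varphi$ is tame. Then $D$ is Fredholm if and only if $D_N$ is invertible and $\varphi$ satisfies the Carleson condition. Its index is then given by \eqref{eq index}.
\end{Theorem}

\begin{Theorem}[tameness cannot be omitted]\label{thm wild}
An integer is the index of a Fredholm spin Dirac operator for a complete metric $e^{2\varphi}|dz|^2$ on $\R^4$ if and only if it is even.
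\end{Theorem}

With $x=\log|z|$, these metrics are conformal to a metric with a cylindrical end over the round sphere $N=S^3$. There $D_N^+$ is invertible with symmetric spectrum, and the $\hat A$-form has no part of degree four. So the metrics with nonzero index violate \eqref{eq index}, and hence also the Carleson condition. We have no Fredholm criterion for functions $\varphi$ that are not tame if $p\ge4$, and we construct examples of this kind only for $p=4$.

\subsection{Relations to other results}

The closest earlier result is \cite[Theorem 2.16]{HW}, which is based on \cite{HW1}. Its hypotheses imply \eqref{eq crit}. Theorem \ref{thm radial}(c) for $\varphi=0$ is \cite[Proposition 4.4]{HW}. For non-invertible $D_N$, \cite[Theorem 5.3]{HW} concerns an exponentially weighted operator, whereas Theorem \ref{thm radial}(b) concerns $D$ itself.

The use of conformal covariance to study $L^2$-harmonic spinors is well established; see Lott \cite{Lo}. S.~Moroianu \cite{Mo} treated spin Dirac operators for a class of metrics that includes $\varphi=-\mu\log x$. He noted that \eqref{eq index} holds there, for $g=e$ and invertible $D_N$, with conformally invariant terms. Index formulas for warped ends, under conditions on the warping function or the curvature, are due among others to Br\"uning \cite{Br} and Ballmann, Br\"uning and Carron \cite{BBC}. Terms coming from small eigenvalues and extended solutions appear in that work, and originate in \cite{APS}. For the results of Stern, Baier and Vaillant, we refer to \cite[Section 2.5]{HW}. Complete warped ends that are conformal to a cylinder of \emph{finite} length carry no $L^2$-harmonic spinors \cite{MM}.

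The harmonic analysis behind Theorem \ref{thm general} is Theorem \ref{thm DT}. We transfer it to a manifold by expanding in spherical harmonics, as was done for layer potentials in \cite{MMPT}. In the proof of Theorem \ref{thm wild}, the idea of iterating a small gain obtained from a corrugation comes from Wolff's snowflake domains \cite{Wo}. Solutions of elliptic equations with prescribed zeros and poles were studied by Gromov and Shubin \cite{GS}.

\section{Proofs of the Fredholm criteria and index formulas}\label{sec proofs}

We first identify the square-integrable solutions near infinity. Then we reduce the Fredholm property to a weighted estimate on the cylinder.

\subsection{Reduction to a weighted space}

Put $w=e^\varphi$. We write $(\cdot,\cdot)$ for the $L^2$-pairing for $B_0$, and $\|u\|_w^2=(wu,u)$ for the norm of $L^2(w)$. Multiplication by $w^{(p-1)/2}$ is an equivariant unitary equivalence from $D$ to $w^{-1}D_0$ on $L^2(w)$, and we identify these operators.

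We use two standard consequences of completeness \cite{An,GL}. First, $D$ is self-adjoint on $\{u\in L^2(w);\,D_0u\in L^2(1/w)\}$, with core $\Gamma_c^\infty(S)$. Secondly, $D$ is Fredholm if and only if
\begin{equation}\label{eq coercive}
\|u\|_w\lesssim\|D_0u\|_{1/w}
\end{equation}
for all $u\in\Gamma_c^\infty(S)$ supported outside some compact set. The estimate then extends to all $u$ in the domain supported outside that set.

\begin{Lemma}\label{lem AS}
We have $\AS_g(D)=\AS_g(D_0)$, and the top degree part of this form vanishes on $C^g$.
\end{Lemma}
\begin{proof}
The integrand is built from the Pontryagin forms of $M^g$, the curvature of its normal bundle, and the twisting curvature of $S$. Pontryagin forms are conformally invariant \cite{CS}. The normal connections for $B_0$ and $B_\varphi$ correspond under $v\mapsto e^{-\varphi}v$. The two Clifford connections differ only by the change of the local spin connection, so they have the same twisting curvature. On $C^g$, the form $\AS_g(D_0)$ is pulled back from $N^g$.
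\end{proof}

\subsection{Solutions near infinity}

Let $\cV$ be the space of $u\in\Gamma^\infty(S)$ for which $D_0u$ has compact support. By Green's formula, it carries the skew-Hermitian form
\[
\{u,v\}=(D_0u,v)-(u,D_0v)=-\sum_\lambda(\sigma u_\lambda,v_{-\lambda})_{L^2(N)}.
\]
We denote annihilators for this form by $\perp$. Let $\cV_w=\cV\cap L^2(w)$. Let $\cV_-$ consist of the $u\in\cV$ with $u_\lambda=0$ for all $\lambda\ge0$; such sections are $O(e^{-bx})$. The space $\cV_-^\perp$ is defined by $u_\lambda=0$ for all $\lambda>0$.

\begin{Lemma}\label{lem Lagr}
We have $\cV_w\subset\cV_w^\perp$, with equality if $D$ is Fredholm.
\end{Lemma}
\begin{proof}
The inclusion is the symmetry of $D$. Suppose that $D$ is Fredholm. Then every $f\in\Gamma_c^\infty(S)$ with $(f,\ker D)=0$ equals $D_0v$ for some $v\in\cV_w$. If $u\in\cV_w^\perp$, this applies to $f=D_0u$. After subtracting an element of $\cV_w$, we may therefore assume that $D_0u=0$. Then $(u,f)=-\{u,v\}=0$ for all $f$ and $v$ as above. Since $\ker D$ is finite-dimensional, it follows that $u\in\ker D$.
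\end{proof}

\begin{Proposition}\label{prop decay}
Suppose that $D$ is Fredholm, and that $\varphi$ is tame or $p=2$. Then $D_N$ is invertible, and $\cV_w=\cV_-$.
\end{Proposition}
\begin{proof}
It is enough to show that $\cV_w\subset\cV_-$. For then $\cV_-\subset\cV_-^\perp\subset\cV_w^\perp=\cV_w\subset\cV_-$, and the equality $\cV_-^\perp=\cV_-$ means that $\ker D_N=0$.

Let $\varphi$ be tame, and put $w'=e^\psi$. Then $\cV_-\subset\cV_{w'}$, so
\[
\cV_w\subset\cV_{w'}\subset\cV_{w'}^\perp\subset\cV_-^\perp.
\]
Hence any $u\in\cV_w$ equals $u_0+O(e^{-bx})$, and $\int_Cw'|u_0|^2<\infty$. Completeness gives $\int_a^\infty w'(n,x)\,dx=\infty$ for all $n\in N$, so $u_0=0$.

Let $p=2$. On each component of $C$, the bundle $S^+$ is an orthogonal sum of flat line bundles preserved by $D_N$, and it suffices to consider one of these, say $\mathcal L$. There are $\alpha\in\R$ and a conformal coordinate $z$ on the component, with $|z|=e^{-cx}$ and $c>0$, with the following properties. The solutions in $\mathcal L$ are the functions $u=z^\alpha f$, and the complex conjugates of the solutions in $\sigma\mathcal L$ are the functions $v=z^{-\alpha}f$, with $f$ holomorphic on a punctured disc. The form $\{\cdot,\cdot\}$ becomes a nonzero multiple of the residue of $uv\,dz/z$.

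Let $V^+$ and $V^-$ be the spaces of germs at $z=0$ of such $u$ and $v$ that lie in $L^2(w)$. They are invariant under multiplication by $z$, and by Lemma \ref{lem Lagr} each is the annihilator of the other. As $\int w=\infty$, neither contains a germ whose modulus is bounded below. So both are proper subspaces, and hence both are nonzero. Take nonzero $u\in V^+$ and $v\in V^-$. Since $z^juv\,dz/z$ has no residue for $j\ge0$, the product $uv$ is holomorphic at $0$. Therefore $|z|^k\lesssim|uv|$ for some $k$, and $\int w|z|^k<\infty$. It follows that $z^{j\pm\alpha}\in V^\pm$ for all large $j$. Pairing with these germs shows that no element of $V^\mp$ has an essential singularity. So every nonzero element has modulus comparable to a power of $|z|$. The exponent is positive because $\int w=\infty$.
\end{proof}

\subsection{The inverse on the cylinder}

In this subsection, $D_N$ is invertible. Then the operator \eqref{eq D0} on $N\times\R$ has a bounded self-adjoint inverse $R$. If $f(x)\in\ker(D_N-\lambda)$ for all $x$, then
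\begin{equation}\label{eq R}
(R\sigma f)(x)=\begin{cases}\phantom{-}\int_x^\infty e^{\lambda(x-x')}f(x')\,dx'&\text{if }\lambda>0,\\[1mm]-\int_{-\infty}^xe^{\lambda(x-x')}f(x')\,dx'&\text{if }\lambda<0.\end{cases}
\end{equation}
Consider the estimate
\begin{equation}\label{eq Rbound}
\|1_CRf\|_w\lesssim\|f\|_{1/w}\qquad\text{for $f$ smooth and compactly supported in the interior of $C$}.
\end{equation}
It says that $\|R\|_\mu<\infty$ for $\mu=1_Cw\,dn\,dx$.

\begin{Lemma}\label{lem R}
If \eqref{eq Rbound} holds, then $D$ is Fredholm. If $D$ is Fredholm and $\cV_-\subset\cV_w$, then \eqref{eq Rbound} holds.
\end{Lemma}
\begin{proof}
Taking $f=D_0u$ in \eqref{eq Rbound} gives \eqref{eq coercive}. For the converse, let $\chi$ be a smooth function that vanishes near $Z$ and near the compact set excluded in \eqref{eq coercive}, and equals $1$ for $x\ge a_1$. Put $K=N\times[a,a_1]$. Since $\chi Rf\in\cV_-\subset\cV_w$, we may apply \eqref{eq coercive} to it, and obtain
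\[
\|1_CRf\|_w\lesssim\|f\|_{1/w}+\|Rf\|_{L^2(K)}.
\]
For $f'$ supported in $K$, this gives $\|1_CRf'\|_w\lesssim\|f'\|_{L^2}$. As $(Rf,f')=(f,Rf')$, it follows that $\|Rf\|_{L^2(K)}\lesssim\|f\|_{1/w}$.
\end{proof}

\begin{Lemma}\label{lem radial}
If $\varphi$ is radial, then \eqref{eq Rbound} holds if and only if $\sup_x\int_x^{x+1}w<\infty$.
\end{Lemma}
\begin{proof}
By \eqref{eq R}, the operator-valued kernel of $R$ has norm at most $e^{-b|x-x'|}$. So the condition is sufficient, by the Schur test for the measure $w\,dx$. Conversely, split $[x,x+1]$ into a left interval $I$ and a right interval $I'$, with $\int_Iw=\int_{I'}w=c$. Let $\phi$ be a unit eigensection of $D_N$ for the eigenvalue $b$, and let $f=w1_{I'}\sigma\phi$. Then $\|f\|_{1/w}^2=c$, and $\|1_IRf\|_w^2\ge e^{-2b}c^3$. So \eqref{eq Rbound} bounds $c$.
\end{proof}

\begin{Lemma}\label{lem Carleson}
For any $\varphi$, the estimate \eqref{eq Rbound} is equivalent to the Carleson condition.
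\end{Lemma}
\begin{proof}
The operator $R$ is classical pseudodifferential of order $-1$, with odd principal symbol. So in normal coordinates and a radial unitary trivialisation at $o$, its kernel is
\[
k(z,z-z')+O(|z-z'|^{3/2-p}).
\]
Here $k(z,\zeta)$ is smooth for $\zeta\neq0$, and odd and homogeneous of degree $1-p$ in $\zeta$. All bounds are uniform in $o$, by translation invariance and compactness of $N$. Write $\mu'=\mu_{o,\delta}$.

The kernel $k(0,\zeta)$ is a fixed nonzero multiple of Clifford multiplication by $\cR(\zeta)$. The components of $\cR$ are recovered from it by taking anticommutators with Clifford generators, so $\|k(0,\cdot)\|_{\mu'}\approx[\mu']$. Expand
\[
k(z,\zeta)-k(0,\zeta)=\sum_ja_j(z)Y_j(\zeta/|\zeta|)|\zeta|^{1-p}
\]
in odd spherical harmonics. By smoothness, $\sum_j\sup_{|z|<\delta}|a_j(z)|\,\|Y_j\|_{C^2}\lesssim\delta$. So this difference contributes $O(\delta[\mu'])$, by Theorem \ref{thm DT}(b). The remainder contributes $O(\delta^{1/2}[\mu'])$, by the Schur test and $\Theta\le[\mu']$. Since $[\mu']$ is finite, we conclude that for all small $\delta$,
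\begin{equation}\label{eq local}
\|R\|_{\mu|_{B(o,\delta)}}\approx[\mu_{o,\delta}]\qquad\text{uniformly in }o.
\end{equation}
In particular, \eqref{eq Rbound} implies the Carleson condition.

Conversely, partition $C$ into sets $U_j\subset B(o_j,\delta/2)$ such that the balls $B(o_j,\delta)$ have bounded overlap. Under the Carleson condition, $\sum_j1_{U_j}R\,1_{B(o_j,\delta)}$ is bounded on $L^2(\mu)$ by \eqref{eq local}. The rest of the kernel is supported at distance at least $\delta/2$ from the diagonal. There it is $O(e^{-b|x-x'|})$, by \eqref{eq R} and elliptic regularity. Since $\mu(N\times[x,x+1])$ is bounded, the Schur test applies to this part.
\end{proof}

\subsection{Computing the index}

\begin{proof}[Proof of Theorems \ref{thm radial}(a) and \ref{thm general}]
The two Fredholm criteria follow from Proposition \ref{prop decay} and Lemmas \ref{lem R}--\ref{lem Carleson}. If $D$ is Fredholm, then by Proposition \ref{prop decay} its kernel is the space of solutions of $D_0u=0$ in $\cV_-$. This is the $L^2$-kernel of $D_0$, and $D_N$ is invertible. So \eqref{eq index} follows from Donnelly's theorem \cite{Do} and Lemma \ref{lem AS}.
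\end{proof}

\begin{proof}[Proof of Theorem \ref{thm radial}(b)]
The terms of \eqref{eq modes} are orthogonal on each cross-section. So a solution lies in $L^2(w)$ exactly if only large negative $\lambda$ occur. If all eigenvalues are small, an $L^2$-solution vanishes on $C$, and hence on $M$ by unique continuation.

Otherwise, let $J\subset\R$ be a half-line that is bounded above. Consider $D_0^+$ on $Z\cup(N\times[a,a+1])$, with boundary values in the spectral subspace of $D_N^+$ for $J$. This is an elliptic boundary problem \cite{APS,BB}; let $i(J)$ be its equivariant index at $g$. Its kernel consists of the even solutions on $M$ with $u_\lambda=0$ for $\lambda\notin J$. Its cokernel consists of the odd solutions with $u_\lambda=0$ for $-\lambda\in J$. Adding an eigenvalue $\lambda$ to $J$ adds $m_\lambda$ to $i(J)$. By \cite{Do} and Lemma \ref{lem AS},
\[
i_0:=i((-\infty,0))=\int_{Z^g}\AS_g(D)-\tfrac12\bigl(\eta_g(D_N^+)+m_0\bigr).
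\]
First let $J$ be the set of large negative numbers, and then its union with the small numbers. We find that $\ker D$ is finite-dimensional, and that
\begin{align*}
\ind_G(D)(g)-\tr(g|_{L^-})&=i_0-\sum_{\lambda<0\text{ small}}m_\lambda,\\
\ind_G(D)(g)+\tr(g|_{L^+})&=i_0+\sum_{\lambda\ge0\text{ small}}m_\lambda.
\end{align*}
The average of these equalities is the claim.
\end{proof}

\section{Cusp contributions}\label{sec cusp}

We prove Theorem \ref{thm radial}(c) by showing that \eqref{eq cusp} depends only on the germ of $h$ at $\xi(a')$, and is also independent of $a'$.

Let $\lambda\ge b$. We now write $d_\lambda$ for the closure of this operator on $C_c^\infty(0,\infty)$, so that $d_\lambda^*d_\lambda$ is the Dirichlet realisation. Both $d_\lambda$ and $d_\lambda^*$ are injective: the first by the boundary condition, and the second because $\exp(\lambda\int_0^yh)\ge1$ is not square-integrable. Put
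\[
\mathsf D_\lambda=\begin{pmatrix}0&d_\lambda^*\\d_\lambda&0\end{pmatrix}.
\]
Let $k^+_\lambda$, $k^-_\lambda$ and $K_\lambda$ be the kernels of $e^{-sd_\lambda^*d_\lambda}$, $e^{-sd_\lambda d_\lambda^*}$ and $d_\lambda e^{-sd_\lambda^*d_\lambda}$. The integral over $\nu$ in \eqref{eq cusp} equals $K_{|\lambda|}(s,y,y)$, with $y=\xi(a')$.

\begin{Lemma}\label{lem locality}
For every compact interval $J\subset(0,\infty)$ and every $k$, there is a $k'$ such that
\begin{equation}\label{eq param}
\|u\|_{C^2(J)}\lesssim\lambda^{-k}\|(1+\mathsf D_\lambda^2)^{k'}u\|_{L^2}
\end{equation}
uniformly in $\lambda\ge b$. If $\tilde K_\lambda$ is defined with a smooth positive function $\tilde h$, on $[0,\infty)$ or on $\R$, that equals $h$ near $y$, then $|K_\lambda(s,y,y)-\tilde K_\lambda(s,y,y)|\lesssim\lambda^{-k}s^k$ for $s\le1$.
\end{Lemma}
\begin{proof}
The components of $\mathsf D_\lambda^2$ are $-\frac{d^2}{dy^2}+\lambda^2h^2\mp\lambda h'$. So $\|u'\|+\lambda\|u\|\lesssim\|\mathsf D_\lambda u\|+\|u\|$ for $u$ supported in a fixed compact interval. Iterating this with nested cutoff functions gives \eqref{eq param}. Consequently, the kernel of $\Phi(\mathsf D_\lambda)$ on $J\times J$ is bounded by a multiple of $\lambda^{-2k}\sup_\zeta(1+\zeta^2)^{2k'}|\Phi(\zeta)|$.

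Now $K_\lambda$ is an entry of that kernel for $\Phi(\zeta)=\zeta e^{-s\zeta^2}$. Cut off the Fourier transform of $\Phi$ smoothly to a small fixed neighbourhood of $0$. By unit propagation speed, the resulting function has the same kernel at $(y,y)$ for $h$ and $\tilde h$. The remainder is $O(s^k)$ in every Schwartz seminorm.
\end{proof}

\begin{Lemma}\label{lem I}
The integral $I_\lambda(t,y)=\int_t^\infty K_\lambda(s,y,y)\,ds$ converges. For all $k$ and $t_0>0$, it is $O(\lambda^{-k})$ uniformly in $t\ge t_0$. Furthermore,
\[
\lim_{t\downarrow0}I_\lambda(t,y)=\frac12,\qquad\frac{\partial I_\lambda}{\partial y}(t,y)=(k_\lambda^--k_\lambda^+)(t,y,y).
\]
\end{Lemma}
\begin{proof}
Put $\gamma(y')=1_{[0,y]}(y')\exp(-\lambda\int_{y'}^yh)$. Then $\|\gamma\|^2\le y$, and $u(y)=(d_\lambda u,\gamma)$ for all $u$ in the domain of $d_\lambda$. Hence
\[
K_\lambda(s,\cdot,y)=d_\lambda d_\lambda^*e^{-sd_\lambda d_\lambda^*}\gamma=-\frac{\partial}{\partial s}e^{-sd_\lambda d_\lambda^*}\gamma.
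\]
Since $d_\lambda^*$ is injective, \eqref{eq param} gives convergence, the equality $I_\lambda(t,y)=(e^{-td_\lambda d_\lambda^*}\gamma)(y)$, and the bound. By the Gaussian short time asymptotics of $k^-_\lambda$, the limit as $t\downarrow0$ is the mean of the one-sided limits $1$ and $0$ of $\gamma$ at $y$.

Finally, $\partial_y+\partial_{y'}$ is the sum of $-d_\lambda^*$ in the first variable and $d_\lambda$ in the second. So $\frac d{dy}K_\lambda(s,y,y)=\partial_s(k_\lambda^+-k_\lambda^-)(s,y,y)$. Integrate over $s$, and use that $k^\pm_\lambda(s,y,y)$ decreases to $0$ by injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm radial}(c)]
Put $F(t,y)=\sum_{\lambda\ne0}\sgn(\lambda)m_\lambda I_{|\lambda|}(t,y)$ and $y_0=\xi(a')$. By the two lemmas, Weyl's law and dominated convergence, the part of \eqref{eq cusp} over $s\ge t$ converges to $2F(t,y_0)$. We must find its limit as $t\downarrow0$.

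In the coordinate $y$, we have $w^{-1}D_0=\sigma(-\partial_y+hD_N)$ on $L^2(dn\,dy)$. On the $\lambda$-eigenspace of $D_N^+$, the operator in brackets is $d_\lambda^*$ if $\lambda>0$, and $-d_{|\lambda|}$ if $\lambda<0$. So by Lemma \ref{lem I}, $\partial_yF(t,y)$ is the integral over $N\times\{y\}$ of the local $g$-supertrace of the heat kernel of a self-adjoint extension of $D|_C$. Here we omit the modes with $\lambda=0$, which contribute $O(t^\infty)$ away from $y=0$.

By finite propagation speed, the usual heat kernel expansion holds in the interior of $C$. Laplace's method near $N^g$ then gives an expansion of $\partial_yF$ in powers of $t^{1/2}$, locally uniformly in $y$. By the local equivariant index theorem \cite[Theorem 6.16]{BGV} and Lemma \ref{lem AS}, $\partial_yF$ tends to zero as a distribution in $y$. So only positive powers occur, and
\begin{equation}\label{eq F1}
F(t,y_0)-F(t,y_1)\to0\qquad\text{for all }y_1>0.
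\end{equation}

Next, $I_\lambda(t,y)=\frac12-\int_0^tK_\lambda(s,y,y)\,ds$. So if $\tilde h=h$ near $y$, Lemma \ref{lem locality} gives
\begin{equation}\label{eq F2}
F(t,y)-\tilde F(t,y)\to0.
\end{equation}
This also applies to $\tilde h=1$ on $\R$, for which $\tilde K_\lambda(s,y,y)=\lambda e^{-s\lambda^2}/\sqrt{4\pi s}$ again has integral $\frac12$.

By \eqref{eq F2}, we may change $h$ away from $y_0$ so that it equals $1$ near some $y_1$. By \eqref{eq F1}, we may then replace $y_0$ by $y_1$. Using \eqref{eq F2} once more, we obtain
\[
2F(t,y_0)=\frac1{\sqrt\pi}\int_t^\infty\sum_\lambda m_\lambda\lambda e^{-s\lambda^2}\frac{ds}{\sqrt s}+o(1),
\]
which tends to \eqref{eq eta}.
\end{proof}

\section{Conformally flat metrics on $\R^4$}\label{sec wild}

In this section, we prove Theorem \ref{thm wild}. The conformal factor will be concentrated on a sequence of thin walls around an exhaustion of $\R^4$, each of thickness at least one in the new metric. Together with the walls, we build an inverse of the Dirac operator near infinity.

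Identify $\R^4$ with the quaternions $\HH$, with basis $e_0=1,e_1,e_2,e_3$. The two halves of the Euclidean Dirac operator are
\[
\cD^+=\sum_je_j\partial_j,\qquad\cD^-=-\sum_j\bar e_j\partial_j,
\]
acting on $\HH$-valued functions. They are formal adjoints for $(u,v)=\Real\int\bar uv\,dz$. As in Section \ref{sec proofs}, the Dirac operator of $w^2|dz|^2$ is given by $w^{-1}\cD^\pm$ on $L^2(w)$. It commutes with right multiplication by $\HH$, so its complex index is even. A reflection changes the sign of the index. It therefore suffices to realise the index $2d$, for a given $d\ge0$.

We call $u$ \emph{regular} if $\cD^+u=0$, and $v$ \emph{right regular} if $\cD^-\bar v=0$. The function $E(z)=\bar z/(2\pi^2|z|^4)$ is a fundamental solution of $\cD^+$. It is regular and right regular away from $0$.

\subsection{Green kernels}

Let $U$ be the open unit ball, and fix distinct real points $q_1,\dots,q_d\in U$. Let $p_1,\dots,p_d$ be real polynomials in $z_0+e_1z_1$ with $p_j(q_i)=\delta_{ij}$. They are regular. A \emph{region} is a compact set with smooth boundary whose interior contains $\bar U$. It is \emph{full} if its complement is connected.

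\begin{Definition}\label{def Green}
A \emph{Green kernel} on a region $K$ is a kernel $T(z,z')=E(z-z')-H(z,z')$, where $H$ is a uniform limit on $K\times(K\setminus U)$ of sums $\sum_{j=1}^nu_j(z)v_j(z')$, with $n\ge d$, such that
\begin{itemize}
\item each $u_j$ is regular near $K$, and $u_j(q_i)=\delta_{ij}$ for $i\le d$;
\item $v_j=E(q_j-\cdot)$ for $j\le d$, and $v_j$ is right regular near $K$ for $j>d$.
\end{itemize}
\end{Definition}

An example is $T_0(z,z')=E(z-z')-\sum_ip_i(z)E(q_i-z')$. A Green kernel defines an operator $T\colon L^2(K\setminus U)\to L^2(K)$ with the following properties.
\begin{itemize}
\item[(G1)] We have $\cD^+Tf=f$ in the interior of $K$, and $Tf(q_i)=0$ for all $i$.
\item[(G2)] If $u\in H^1$ is supported in the interior of $K$, regular in $U$, and zero at all $q_i$, then $T\cD^+u=u$.
\item[(G3)] If $v\in L^1$ is supported in the interior of $K$, and $\cD^-v$ is the sum of $f'\in L^2$ and point masses at the $q_i$, then $T^*f'=v$ on $K\setminus U$.
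\end{itemize}
The first two are direct for the finite sums, and pass to limits. The third follows from (G1) by pairing $\cD^-v$ with $Tf$, for test functions $f$.

For a weight $\omega\ge0$ on $K$, we write $\|T\|_\omega$ for the norm of $\omega^{1/2}T\omega^{1/2}$ on $L^2(K\setminus U)$. Fix $0\le\rho\in C_c^\infty(0,1)$ with integral one. If $t$ is the signed distance to $\partial K$, positive outside $K$, and $\delta$ is small, we call
\[
\omega_\pm=\delta^{-1}\rho(\pm t/\delta)
\]
the \emph{outer} and \emph{inner walls} of $K$ of width $\delta$. The theorem follows from two propositions.

\begin{Proposition}\label{prop small}
Let $T$ be a Green kernel on a full region $K\subset B(0,R)$, and let $\eps>0$. There is a full region $K'$, with $\overline{B(0,R)}$ in its interior, with the following property. For all $f\in L^2(K\setminus U)$ and $f'\in L^2(K)$ of norm at most one, there are functions $u$ and $v$ on a neighbourhood of $K'$ such that
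\begin{itemize}
\item $\cD^+u=f$, $u(q_i)=0$ for all $i$, and $\|u-Tf\|_{L^2(K)}\le\eps$;
\item $\cD^-v$ is the sum of $f'$ and point masses at the $q_i$;
\item $\|u\|_{L^2(\partial K')}\le\eps$ and $\|v\|_{L^2(\partial K')}\le\eps$.
\end{itemize}
These functions are uniformly bounded on a fixed neighbourhood of $\partial K'$.
\end{Proposition}

\begin{Proposition}\label{prop wall}
There is an absolute constant $c_0$ such that for every region $K$ and all sufficiently small $\delta$, some Green kernel $T$ on $K$ satisfies $\|T\|_{\omega_-}\le c_0$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm wild}]
Let $(\zeta_j)_{j\ge1}$ be a locally finite partition of unity on $\R^4$, with $\zeta_j$ supported in $B(0,j+1)$. We construct full regions $K_j\supset B(0,j+1)$, Green kernels $T_j$ on $K_j$, and smooth weights $w_j\ge0$ supported in $K_j$, such that
\begin{equation}\label{eq induct}
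\|T_j\|_{w_j}<c_0+1.
\end{equation}
Start with $K_1=\overline{B(0,2)}$, $T_1=T_0$ and $w_1=0$.

Given the data for $j$, apply Proposition \ref{prop small} to $T_j$, with $R\ge j+2$ and a small $\eps$. Let $K_{j+1}=K'$. Let $\omega=\omega_{j+1}$ be an inner wall of $K_{j+1}$. We take it so thin that it avoids $B(0,R)$, that $\|u\|_\omega,\|v\|_\omega\le2\eps$ for all $u$ and $v$ in Proposition \ref{prop small}, and that Proposition \ref{prop wall} gives a Green kernel $T_{j+1}$ with $\|T_{j+1}\|_\omega\le c_0$. The second requirement can be met because uniformly bounded harmonic functions are locally equicontinuous.

Let $\chi=\chi_{j+1}$ be the function that decreases from $1$ to $0$ across the wall, with $|d\chi|=\omega$. Applying (G2) to $\chi u$ and (G3) to $\chi v$, we get
\[
T_{j+1}f=\chi u-T_{j+1}\bigl((\cD^+\chi)u\bigr),\qquad T_{j+1}^*f'=\chi v-T_{j+1}^*\bigl((\cD^-\chi)v\bigr).
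\]
Hence $\|T_{j+1}f\|_\omega$ and $\|T_{j+1}^*f'\|_\omega$ are at most $2(1+c_0)\eps$, and
\[
|(T_{j+1}f-u,f')|=\bigl|\bigl((\cD^+\chi)u,T_{j+1}^*f'\bigr)\bigr|\le4(1+c_0)\eps^2.
\]
So $T_{j+1}-T_j$ has norm $O(\eps)$ as an operator from $L^2(K_j\setminus U)$ to $L^2(K_j)$. The two blocks of $T_{j+1}$ between $K_j$ and the new wall are $O(\eps)$ as well. Choose $\eps$ so that the first norm is at most $2^{-j}$ and $\|T_{j+1}\|_{w_j+\omega}<c_0+1$. Then \eqref{eq induct} holds for $w_{j+1}=w_j+\omega+\alpha_j\zeta_j$, if $\alpha_j>0$ is small.

The limit $w=\lim w_j$ is a locally finite sum, so it is smooth, and it is positive. The metric $w^2|dz|^2$ is complete, because a curve that crosses a wall has length at least one there. The operators $T_j$ converge locally to an operator $T$ that satisfies (G1) and (G2) on $\R^4$, and $\|T\|_w\le c_0+1$.

For test functions $u$, $v$ and $f$ supported outside $\bar U$, we have $u=T\cD^+u$ and $(v,f)=(\cD^-v,Tf)$. This gives \eqref{eq coercive} for both chiralities, so $D$ is Fredholm. If $v\in\ker D^-$, then $(v,f)=(v,\cD^+Tf)=0$ for such $f$, because $Tf$ lies in the domain of $D$. So $v=0$, by analyticity.

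Finally, evaluation at the points $q_i$ is an isomorphism $\ker D^+\to\HH^d$. For if $u\in\ker D^+$ vanishes at all $q_i$, then $\chi_ju=T((\cD^+\chi_j)u)$ by (G2). Its $L^2(w)$-norm outside $U$ is at most $(c_0+1)\|u\|_{\omega_j}\to0$, so $u=0$. And $\chi_2p_i-T\cD^+(\chi_2p_i)$ is an element of $\ker D^+$ with value $\delta_{ij}$ at $q_j$. So the index is $\dim_{\mathbb C}\HH^d=2d$.
\end{proof}

We prove Proposition \ref{prop wall} in Section \ref{sec walls}, and Proposition \ref{prop small} in Sections \ref{sec poles} and \ref{sec corr}.

\subsection{Walls}\label{sec walls}

\begin{proof}[Proof of Proposition \ref{prop wall}]
Let $r_0$ be small compared to the width of a tubular neighbourhood of $\Sigma=\partial K$, and let $\delta<r_0$. Let $\mu$ be the restriction of $(\omega_++\omega_-)\,dz$ to a ball of radius $r_0$. With absolute constants,
\[
\beta^2\le\Theta\lesssim\min\{r/\delta,\,1,\,(r_0/r)^3\},\qquad\text{and}\qquad\beta\lesssim\delta/r+r/r_0\quad\text{for }\delta\le r\le r_0.
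\]
So $\int_0^\infty\beta^2\Theta\,dr/r\lesssim1$, and $\|E\|_\mu\lesssim1$ by Theorem \ref{thm DT}.

Take a smooth partition of unity $(\chi_j)$, and cutoff functions $\tilde\chi_j$ equal to $1$ near the support of $\chi_j$, supported in balls of radius $r_0$ with bounded overlap. Then $E_1(z,z')=\sum_j\chi_j(z)E(z-z')\tilde\chi_j(z')$ has norm $\lesssim1$ on $L^2(\omega_++\omega_-)$. The kernel $T_0-E_1$ is smooth near $\Sigma\times\Sigma$, and independent of $\delta$.

Using the coordinate $|t|/\delta$, identify both spaces $L^2(\omega_\pm)$ unitarily with $L^2(\Sigma\times(0,1),\rho)$. The Jacobians are $1+O(\delta)$. The operator with kernel $T_0$ on $L^2(\omega_+)\oplus L^2(\omega_-)$ then has four blocks $A_{\pm\pm}$ that act on one space. The four blocks of $T_0-E_1$ have a common limit as $\delta\downarrow0$. So for small $\delta$, each $A_{\pm\pm}$ differs from $A:=A_{++}$ by at most an absolute constant $c_1$, although $A$ itself may be large.

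Let $X=A^*(1+AA^*)^{-1}$. The operators $X$, $AX$, $XA$ and $A-AXA=(1+AA^*)^{-1}A$ have norms at most one. Define
\[
Tf=T_0f-T_0(\omega_+XT_0f).
\]
Then $\|T\|_{\omega_-}=\|A_{--}-A_{-+}XA_{+-}\|\le1+3c_1+c_1^2=:c_0$.

It remains to check that $T$ is a Green kernel. The operator $X$ is right $\HH$-linear. Let $(a_j)_{j>d}$ be an orthonormal basis of $L^2(\omega_+)$ over $\HH$, and put
\[
u_j=T_0(\omega_+Xa_j),\qquad v_j=\int\overline{a_j(y)}E(y-\cdot)\,\omega_+(y)\,dy,\qquad c_{ji}=\int\bar a_jp_i\,\omega_+.
\]
The function $u_j$ is regular near $K$ and zero at the $q_i$, and $v_j$ is right regular near $K$. We have
\[
T(z,z')=T_0(z,z')-\sum_{j>d}u_j(z)\Bigl(v_j(z')-\sum_{i\le d}c_{ji}E(q_i-z')\Bigr).
\]
This series converges uniformly on $K\times(K\setminus U)$, since the functions $T_0(\cdot,z')$ form a compact subset of $L^2(\omega_+)$. Its partial sums have the form required in Definition \ref{def Green}, with $u_i=p_i-\sum_ju_jc_{ji}$ for $i\le d$.
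\end{proof}

\subsection{Zeros and poles}\label{sec poles}

Fix a full region $K\subset B(0,R)$. A \emph{multipole} is an $\HH$-valued distribution supported at one point. For multipoles $\ell$ and $\psi$, write
\[
E\psi=\int E(\cdot-y)\psi(y)\,dy,\qquad\ell E=\int\ell(y)E(y-\cdot)\,dy.
\]
These are functions away from the supports. If the supports differ, then $\ell E\psi\in\HH$ is defined.

A \emph{configuration} is a column $L=(\ell_i)_{i\le n}$ and a row $\Psi=(\psi_j)_{j\le n}$ of multipoles at $2n$ distinct points, such that the matrix $LE\Psi$ is invertible. We require that $\ell_i=\delta_{q_i}$ for $i\le d$, and that all other points lie outside $\overline{B(0,R)}$. It defines a Green kernel
\[
T_{L,\Psi}(z,z')=E(z-z')-E\Psi(z)\,(LE\Psi)^{-1}LE(z'),
\]
which is not changed by invertible column operations on $\Psi$. The configuration is \emph{simple} if all its entries are Dirac masses. The supports of the $\ell_i$ are then called \emph{zeros}, and those of the $\psi_j$ \emph{poles}.

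\begin{Proposition}\label{prop simple}
Every Green kernel on $K$ is a uniform limit, on $K\times(K\setminus U)$, of kernels of simple configurations.
\end{Proposition}

Let $\cP$ be the set of multipoles $\psi$ at $0$ with the following property. Whenever a translate of $\psi$ is an entry of $\Psi$, the kernel $T_{L,\Psi}$ is a uniform limit of kernels of configurations obtained by deleting that entry and adding Dirac masses to $L$ and $\Psi$. This set contains $\delta_0$, and is stable under right multiplication by nonzero quaternions. Define $\cZ$ in the same way for entries of $L$. Each statement below about $\cP$ has a counterpart for $\cZ$, proved by reversing all products.

\begin{Lemma}\label{lem fusion}
Let $\psi_0^r,\dots,\psi_m^r$ be translates of fixed elements of $\cP$, and $\ell_1^r,\dots,\ell_m^r$ translates of fixed elements of $\cZ$, at distinct points that tend to $0$ as $r\to0$. Let $\psi^r=\sum_j\psi_j^ra_j^r$, with $a_j^r\in\HH$ and $a_0^r\ne0$. Suppose that
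\begin{itemize}
\item the matrix $A_r=(\ell_i^rE\psi_j^r)_{i,j\ge1}$ is invertible, and $A_r^{-1}\to0$;
\item the numbers $\ell_i^rE\psi^r$ are bounded;
\item $\psi^r$ converges to a multipole $\psi$ as a distribution.
\end{itemize}
Then $\psi\in\cP$.
\end{Lemma}
\begin{proof}
In a configuration, replace a translate of $\psi$ by the same translate of the whole cluster. After a column operation, $\psi^r$ takes the place of $\psi_0^r$. The new matrix is
\[
\begin{pmatrix}LE\Psi+o(1)&O(1)\\O(1)&A_r\end{pmatrix},\qquad\text{with inverse tending to}\qquad\begin{pmatrix}(LE\Psi)^{-1}&0\\0&0\end{pmatrix}.
\]
The functions $E\psi_j^r$ and $\ell_i^rE$ stay bounded on $K$, so the new kernel tends to $T_{L,\Psi}$. For fixed $r$, the members of the cluster can now be replaced by Dirac masses, one at a time.
\end{proof}

\begin{Lemma}\label{lem all}
Every multipole at $0$ belongs to $\cP$ and to $\cZ$.
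\end{Lemma}
\begin{proof}
\emph{Step 1: one dipole.} We work in the plane $\mathbb C=\R+\R e_1$, and let $\varpi=e^{2\pi e_1/3}$. For $t>0$,
\[
2\pi^2\sum_{j=0}^2E(-t\varpi^i-\varpi^j)\varpi^{jk}=\varpi^{i(k-1)}F_k(t),\qquad F_k(t)=\frac{n_k(t)}{(t^2-t+1)^2}-\frac1{(1+t)^3},
\]
where $n_0=1-2t$, $n_1=t-2$ and $n_2=t+1$. As $F_1(2)<0<F_1(3)$, we can fix $t\in(2,3)$ with $F_1(t)=0$. Then $F_0(t)<0<F_2(t)$. So the matrix $(E(-t\varpi^i-\varpi^j))_{i,j=0}^2$ has rank two, kernel spanned by $(\varpi^j)_j$, and left kernel spanned by $(1,1,1)$. Since these vectors have no zero entries, all its $2\times2$ minors are nonzero.

Apply Lemma \ref{lem fusion} with $\psi_j^r=\delta_{r\varpi^j}$ and $a_j^r=\varpi^j/r$ for $j=0,1,2$, and $\ell_i^r=\delta_{-rt\varpi^i}$ for $i=1,2$. The limit is $-\frac32\psi_*$, where $\psi_*=\partial_0\delta_0+e_1\partial_1\delta_0$. So $\psi_*\in\cP$, and likewise $\psi_*\in\cZ$. The functions $E\psi_*$ and $\psi_*E$ are even. On $\mathbb C$ they are nonzero multiples of $|z|^{-4}$. By analyticity, both are nonzero on a dense open set of unit vectors $e$, which we call generic.

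\emph{Step 2: directional derivatives.} Let $\psi\in\cP$ and $\ell\in\cZ$ be homogeneous, with orders of different parity. Then $F(z)=\ell E\psi(\cdot-z)$ is even and homogeneous of negative degree. If $F(e)\ne0$, apply Lemma \ref{lem fusion} to $\ell$ and the translates $\psi(\cdot\pm re)$, with coefficients $\pm1/(2r)$. It shows that $\partial_e\psi\in\cP$.

For $\psi=\delta_0$ and $\ell=\psi_*$, this gives $\partial_e\delta_0\in\cP$ for generic $e$. Likewise, $\partial_e\delta_0\in\cZ$. By homogeneity, $(\partial_e^mE)(e)\ne0$ for all $m$. So induction, with $\ell\in\{\delta_0,\partial_e\delta_0\}$, gives $\partial_e^k\delta_0\in\cP$ for all $k$.

\emph{Step 3: sums.} For even $m$, the function $\partial_e^mE$ maps $\HH\setminus\{0\}$ onto itself. Indeed, up to a constant and conjugation, it is the gradient of
\[
|z|^{-2-m}\frac{\sin((m+1)\vartheta)}{\sin\vartheta},
\]
where $\vartheta$ is the angle between $z$ and $e$. The angular factor has simple zeros, all in $(0,\pi)$, so the gradient does not vanish. Its direction is a continuous map $S^3\to S^3$ that commutes with the rotations fixing $e$, and is odd. So its image is connected, invariant under these rotations, and contains $\pm e$. It is therefore all of $S^3$, and surjectivity follows by homogeneity.

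Let $\psi\in\cP$ and $\psi'=\partial_e^k\delta_0\,c$, with $e$ generic and $c\in\HH\setminus\{0\}$. We claim that $\psi+\psi'\in\cP$. If $E\psi$ vanishes identically, then $\psi$ has no effect on any kernel, and this is clear. Otherwise, choose $\ell\in\{\delta_0,\partial_e\delta_0\}$ with order of the same parity as $k$. The function $F(z)=\ell E\psi(\cdot-z)$ is a finite sum of homogeneous functions of negative degrees. It is nonzero, since a nonzero function that decays at infinity has nonzero directional derivatives. So $|F(z_r)|\to\infty$ along some sequence $z_r\to0$. By surjectivity, there are $z_r'\to0$ with $\ell E\psi'(\cdot-z_r')=-F(z_r)$. We move $z_r'$ slightly if it equals $z_r$. Then Lemma \ref{lem fusion} applies to $\psi(\cdot-z_r)+\psi'(\cdot-z'_r)$, and proves the claim. Every multipole at $0$ is a finite sum of multipoles of the form $\psi'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop simple}]
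By Lemma \ref{lem all}, it is enough to approximate a finite sum in Definition \ref{def Green} by means of an arbitrary configuration. We use Runge's argument, in the following form. If $\Phi$ is a real-analytic map from a connected open set to a Banach space, then its values and its derivatives at any one point have the same closed span. This follows from the Hahn--Banach theorem.

By the Cauchy formula, $v_j|_K$ lies in the closed left span of the functions $E(y-\cdot)$ with $y\notin K$, for $j>d$. Since $K$ is full, $v_j|_K$ can be approximated by $\ell_jE\not\equiv0$, for multipoles $\ell_j$ at distinct points $y_j\notin\overline{B(0,R)}$. Now consider
\[
\Phi(y)=\bigl(E(\cdot-y)|_K,\,(\ell_iE(y))_{i>d}\bigr)\in C(K,\HH)\oplus\HH^{n-d},\qquad y\notin K\cup\{y_i\}.
\]
As $\ell_iE$ is unbounded near $y_i$, the closed right span of the values of $\Phi$ contains $0\oplus\HH^{n-d}$. By the Cauchy formula, it therefore contains $(u_j|_K,(\delta_{ij})_{i>d})$. So there are multipoles $\psi_j$, at further distinct points, such that $E\psi_j$ is arbitrarily close to $u_j$ on $K$, and $\ell_iE\psi_j$ to $\delta_{ij}$ for $i>d$. The latter also holds for $i\le d$, because $u_j(q_i)=\delta_{ij}$. So $LE\Psi$ is close to the identity, and the claim follows.
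\end{proof}

\subsection{Corrugating a boundary}\label{sec corr}

Write $z=x+y$, with $x\in\R$ and $y\in\Imag\HH=\R^3$. Let $\langle\cdot\rangle$ be the mean over $(\R/2\pi\mathbb Z)^3$. The following lemma is proved in Appendix \ref{app}.

\begin{Lemma}\label{lem cell}
There is a $\gamma>1$ such that the following holds for $(Q^+,Q^-)=(\gamma^9,\gamma^{-7})$, and also for $(Q^+,Q^-)=(\gamma^{-7},\gamma^9)$. There are a real trigonometric polynomial $h(y)$, and solutions of $\cD^\pm V^\pm=0$ on $\R^4$ that are periodic in $y$, such that $V^\pm=1+O(e^x)$ as $x\to-\infty$, and
\[
\Bigl\langle|V^\pm(h(y),y)|^2\sqrt{1+|\nabla h|^2}\Bigr\rangle\le Q^\pm.
\]
\end{Lemma}

\begin{Lemma}\label{lem corr}
Let $(Q^+,Q^-)$ be one of these pairs, and let $\Sigma$ be a boundary component of a region $\Omega$. Let $\mathcal U^\pm$ be families of functions on a neighbourhood of $\Omega$ that are uniformly bounded and solve $\cD^\pm u=0$ on a fixed neighbourhood of $\partial\Omega$. Let $\eta>0$. Then $\Sigma$ can be replaced by a normal graph $\Sigma'$ of height less than $\eta$, giving a region $\Omega'$, such that for each $u\in\mathcal U^\pm$ there is a $u'$ with
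\[
\int_{\Sigma'}|u'|^2\le Q^\pm\int_\Sigma|u|^2+\eta.
\]
The differences $u'-u$ are uniformly bounded solutions of $\cD^\pm(u'-u)=0$ on a fixed neighbourhood of $\Omega'$. They are less than $\eta$ in modulus at points of $\Omega'$ at distance at least $\eta$ from $\Sigma$. For the sign $+$, they vanish at the $q_i$.
\end{Lemma}
\begin{proof}
Fix a small $\alpha>0$. Let $\eps\downarrow0$, and put $\delta=\eps^{2/3}$. Choose a grid of cubes of side $\delta$, translated so that the part of $\Sigma$ within distance $\alpha\delta$ of their faces has area $O(\alpha)$. This is possible by averaging over translations. For each cube that meets $\Sigma$, choose a point $z_j\in\Sigma$ in it, and a cutoff function $\chi_j$ supported in it. We take $\chi_j=1$ at distance at least $\alpha\delta$ from the faces, and $|d\chi_j|\lesssim(\alpha\delta)^{-1}$.

Let $(x_j,y_j)$ be oriented Euclidean coordinates centred at $z_j$, with $x_j$ along the outward normal. A rotation acts on spinors of either chirality by left multiplication by a unit quaternion. So for suitable unit quaternions $c_j^\pm$, the function
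\[
V_j=c_j^\pm\,V^\pm(x_j/\eps,y_j/\eps)\,(c_j^\pm)^{-1}
\]
solves $\cD^\pm V_j=0$. Let $\Sigma'$ be the normal graph over $\Sigma$ of $\eps\sum_j\chi_jh(y_j/\eps)$. Its slope is bounded independently of $\alpha$, for small $\eps$. Put
\[
\phi=\sum_j\chi_j(V_j-1)u(z_j).
\]

On the $j$th cube, $x_j$ differs from the signed distance $t$ to $\Sigma$ by $O(\delta^2)=o(\eps)$. So on the $\eps$-neighbourhood $\Omega''$ of $\Omega'$,
\[
|\phi|\lesssim e^{-|t|/\eps},\qquad|\cD^\pm\phi|\lesssim(\alpha\delta)^{-1}e^{-|t|/\eps}.
\]
Let $\phi_1$ be the convolution of $1_{\Omega''}\cD^\pm\phi$ with the fundamental solution of $\cD^\pm$. The integral of $e^{-|t|/\eps}$ over a ball of radius $r$ is $\lesssim\min(r^4,\eps r^3)$. Hence
\[
\sup|\phi_1|\lesssim(\alpha\delta)^{-1}\eps\log(1/\eps)\to0.
\]
Let $u'=u+\phi-\phi_1$, with $\sum_ip_i\phi_1(q_i)$ added for the sign $+$. Then $u'-u$ has the stated properties for small $\eps$.

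The part of $\Sigma'$ over the set where no $\chi_j$ equals $1$ contributes $O(\alpha)$ to $\int_{\Sigma'}|u'|^2$. Over the set where $\chi_j=1$, we have $u'=V_ju(z_j)+o(1)$. There $\Sigma'$, parametrised by $y_j$, differs from the graph $x_j=\eps h(y_j/\eps)$ by $O(\delta^2)=o(\eps)$ in position and by $O(\delta)$ in first derivatives. Since $\eps=o(\alpha\delta)$, we may average over period cells. This gives
\[
\int_{\Sigma'}|u'|^2\le Q^\pm\int_\Sigma|u|^2+O(\alpha)+o(1),
\]
uniformly in $u$. Choose $\alpha$ first, and then $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop small}]
By Proposition \ref{prop simple}, we may assume that $T$ is the kernel of a simple configuration. Start with $u=Tf$ and $v=T^*f'$, which are defined on $\R^4$ minus a finite set. They satisfy the required equations, apart from point masses at the poles and at the zeros other than the $q_i$. Both are $O(|z|^{-3})$ at infinity. At distance $r$ from a pole, $u=O(r^{-3})$ and $v=O(r)$. At distance $r$ from a zero outside $K$, we have $u=O(r)$ and $v=O(r^{-3})$. These estimates are uniform in $f$ and $f'$.

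Let $\Omega$ be a large ball, with balls of radius $r=\gamma^{-2m}$ around these poles and zeros removed. On the outer sphere, the integrals of $|u|^2$ and $|v|^2$ are as small as we like. On a sphere around a pole, they are $O(\gamma^{6m})$ and $O(\gamma^{-10m})$. Apply Lemma \ref{lem corr} to this boundary component $m$ times in succession, with $(Q^+,Q^-)=(\gamma^{-7},\gamma^9)$ and sufficiently small $\eta$. Both integrals become $O(\gamma^{-m})$. Treat the spheres around the zeros in the same way, with the other pair. Each step changes the functions arbitrarily little on $K$ and on the other boundary components. For large $m$, we obtain a region with all the required properties, except that it is not full.

Finally, join each inner boundary component to the outer sphere by an arc in this region. Take the arcs disjoint, and outside $\overline{B(0,R)}$. Remove thin tubes around them, and round off the corners. The result $K'$ is full. The added boundary has arbitrarily small area, and the functions are uniformly bounded near the arcs. So the estimates persist.
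\end{proof}

This completes the proof of Theorem \ref{thm wild}.

\appendix

\section{Harmonic spinors below a periodic graph}\label{app}

We prove Lemma \ref{lem cell} by solving a boundary problem to fourth order in the height of the graph.

Let $A=\sum_{j=1}^3e_j\partial/\partial y_j$, so that $\cD^\pm=\pm\partial_x+A$. For a function with real part $f^0$ and imaginary part $\vec f$,
\[
A(f^0+\vec f\,)=-\operatorname{div}\vec f+\nabla f^0+\curl\vec f.
\]
On periodic functions, let $\Lambda=|A|=(-\Delta)^{1/2}$ and $\cS=A\Lambda^{-1}$, where $\Lambda^{-1}$ is zero on constants. For a real trigonometric polynomial $h$, put
\[
Y=(\Lambda h)\nabla h,\qquad\kappa(h)=\tfrac18\langle Y\cdot\Lambda^{-1}\curl Y\rangle.
\]

\begin{Lemma}\label{lem expansion}
For small $s$, there are solutions of $\cD^\pm V^\pm=0$ on $\R^4$, periodic in $y$, such that $V^\pm=1+O(e^x)$ as $x\to-\infty$, and
\[
\bigl\langle|V^\pm(sh(y),y)|^2W\bigr\rangle=1\pm\kappa(h)s^4+O(s^5),\qquad W=\sqrt{1+s^2|\nabla h|^2}.
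\]
\end{Lemma}
\begin{proof}
For an $\HH$-valued trigonometric polynomial $f$, the functions
\[
u=1+\tfrac12e^{x\Lambda}(\cS f-f),\qquad v=1+\tfrac12e^{x\Lambda}(\cS f+f)
\]
satisfy $\cD^+u=\cD^-v=0$. As $x\to-\infty$, they tend to $u_\infty=1-\frac12\langle f\rangle$ and $v_\infty=1+\frac12\langle f\rangle$. The graph $x=sh(y)$ has unit normal $n=(1-s\nabla h)/W$. We choose $f$ so that $v=nu+O(s^5)$ on it. Put
\[
\tau=\frac{n-1}{n+1}=-\frac{s\nabla h}{1+W}=s\tau_1+s^3\tau_3+O(s^5),\qquad\tau_1=-\tfrac12\nabla h.
\]
This function is imaginary. The condition is that $v-u=\tau(v+u)$ modulo $s^5$, that is,
\begin{equation}\label{eq formal}
\sum_{m\ge0}\frac{(sh)^m}{m!}\Lambda^mf\equiv\tau P,\qquad P=2+\sum_{m\ge0}\frac{(sh)^m}{m!}\Lambda^m\cS f=:2+\sum_{k\ge1}s^kP_k.
\end{equation}
For $f=\sum_{k=1}^4s^kf_k$, this determines trigonometric polynomials $f_k$ recursively. We compute $\Real\langle f\rangle$.

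At first order, $f_1=-\nabla h$, and $P_1=\cS f_1=-\Lambda h$ is real. At second order,
\[
f_2=-h\Lambda f_1+\tau_1P_1=\nabla(h\Lambda h)-\tfrac12Y
\]
is imaginary. So $X:=\Imag P_2=\Imag\cS f_2=-\frac12\Lambda^{-1}\curl Y$. This field is divergence free. Also, $\nabla h\cdot\Lambda X=0$, because $\curl Y=\nabla\Lambda h\times\nabla h$. At third order,
\[
r:=\Real f_3=\Real(\tau_1X)=\tfrac12\nabla h\cdot X,\qquad\Imag P_3=\Lambda^{-1}(\nabla r+\curl\Imag f_3)+h\Lambda X,
\]
and $\langle r\rangle=0$. At fourth order, $\Real f_4=-h\Lambda r+\frac12\nabla h\cdot\Imag P_3$. Therefore
\[
\langle\Real f_4\rangle=-\langle r\Lambda h\rangle+\tfrac12\langle r\Lambda h\rangle=-\tfrac14\langle Y\cdot X\rangle=\kappa(h).
\]
It follows that $|v_\infty|^2-|u_\infty|^2=2\Real\langle f\rangle=2\kappa(h)s^4$.

Since $\sum_j\partial_j(\bar ve_ju)=0$, the divergence theorem gives $\langle\bar vnuW\rangle=\bar v_\infty u_\infty$, where the left-hand side is evaluated on the graph. As $v=nu+O(s^5)$ there, both $\langle|u|^2W\rangle$ and $\langle|v|^2W\rangle$ equal $|u_\infty||v_\infty|+O(s^5)$. So $V^+=uu_\infty^{-1}$ and $V^-=vv_\infty^{-1}$ have the required properties.
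\end{proof}

\begin{Lemma}\label{lem helicity}
For $h=\cos y_1\cos y_3+\cos(y_1+y_2)(\cos y_3+\sin y_3)$, we have
\[
\kappa(h)=\frac{(\sqrt3-\sqrt2)^2}{128}\Bigl(1-\frac1{\sqrt5}\Bigr)>0.
\]
\end{Lemma}
\begin{proof}
Call the two summands $h_1$ and $h_2$. Then $\Lambda h_1=\sqrt2h_1$ and $\Lambda h_2=\sqrt3h_2$. Modulo gradients, which do not affect $\kappa$, we get $Y=\frac12(\sqrt2-\sqrt3)Y'$, with $Y'=h_1\nabla h_2-h_2\nabla h_1$. For $k=(2,1,0)$ and $l=(0,-1,0)$,
\[
Y'=\tfrac12e_3\bigl(\cos(k\cdot y)+\cos(l\cdot y)\bigr)+\tfrac14(1+\cos2y_3+\sin2y_3)\bigl(l\sin(k\cdot y)+k\sin(l\cdot y)\bigr).
\]
Different pairs of opposite frequencies contribute separately to $\langle Y'\cdot\Lambda^{-1}\curl Y'\rangle$. Each part that depends on $y_3$ is a constant vector times a scalar function, and contributes zero. A field $c\cos(k\cdot y)+c'\sin(k\cdot y)$ contributes $c\cdot(k\times c')/|k|$. Since $e_3\cdot(k\times l)=-2$, the frequencies $\pm k$ contribute $-1/(4\sqrt5)$, and the frequencies $\pm l$ contribute $1/4$.
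\end{proof}

\begin{proof}[Proof of Lemma \ref{lem cell}]
Let $h$ be as in Lemma \ref{lem helicity}, and put $\gamma=\exp(\kappa(h)s^4/8)$. For small $s>0$, Lemma \ref{lem expansion} gives the claim for $(\gamma^9,\gamma^{-7})$, with the function $sh(y)$. Replacing $h(y)$ by $h(-y)$ changes the sign of $\kappa$, and gives the claim for the other pair.
\end{proof}

\end{document}
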